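\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,float}

\floatstyle{boxed}
\newfloat{protocol}{htb}{lop}
\floatname{protocol}{Protocol}
\newtheorem{fact}{Fact}

\newcommand{\II}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PAR}[1]{\vspace{2mm}\noindent\textbf{#1}}

\title{Optimal Quantum Randomized Response Techniques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a randomized response poll, each respondent tells the truth with a
fixed probability $p>1/2$. We construct a quantum protocol that
enforces this rule without computational assumptions. A cheating
respondent counts for at most one vote, where the protocol of
Ambainis, Jakobsson and Lipmaa allowed $\sqrt2$. In the runs in which
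he is not caught, a cheating interviewer learns nothing beyond one
randomized answer. If he is caught with probability $\eps$, he guesses
the true opinion with probability at most $p+(1-p)\eps$. The constant
$1-p$ is optimal, and we determine the whole trade-off between this
constant and the weight of a vote. The construction is an existence
proof and permits an arbitrarily small probability of false alarm. We
also give an explicit three-message protocol with vote weight one and
weaker cheat detection.

\noindent\textbf{Keywords:} cheat sensitivity, operator monotone
functions, point games, polling, quantum cryptography, randomized
response technique
\end{abstract}

\section{Introduction}

A poll on a delicate subject has to reassure two parties at once. The
respondent wants her answer to be deniable, and the interviewer wants
it to count only once. Warner's \emph{randomized response technique}
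(RRT)~\cite{Warner} meets the first wish by asking the respondent to
tell the truth with probability $p$ and to lie otherwise. It does
nothing for the second, since a respondent who skips the randomization
goes unnoticed and pulls the estimate further than an honest one. Put
$q=2p-1$, and say that a respondent has \emph{weight} $W$ if she
produces the answer of her choice with probability $(1+Wq)/2$. An
honest respondent has weight $1$. One who never randomizes has weight
$1/q$.

Ambainis, Jakobsson and Lipmaa~\cite{AJL} introduced
\emph{cryptographic} RRT to close this gap. Their classical protocols
bring the weight down to $1$ under computational assumptions. They
also proposed a quantum protocol that needs no such assumption, and in
which cheating by the interviewer is detected instead of prevented.
Two guarantees were stated for it. First, the weight is at most
$\sqrt2$, with a somewhat sharper bound that is nontrivial for
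$p<0.933$. Second, an interviewer who is caught with probability
$\eps$ guesses the respondent's opinion with probability at most
$p+(2/q)\eps$. We know of no later improvement. In fact the second
guarantee fails for that protocol: Section~\ref{sec:main} exhibits an
interviewer who gains an amount of order $\sqrt\eps$.

We obtain the best possible values of both parameters. For every
$p\in(1/2,1)$ and $\delta>0$, our main result (Theorem~\ref{thm:main})
gives a protocol in which honest runs fail with probability at most
$\delta$ and the following hold.
\begin{enumerate}
\item[(a)] No respondent has weight more than $1$.
\item[(b)] In the runs that the respondent accepts, the view of any
  interviewer depends on her opinion only through one randomized
  answer. Consequently he guesses her opinion with probability at most
  $p+(1-p)\eps$.
\end{enumerate}
Thus the coefficient $2/q>2$ that was claimed earlier becomes
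$1-p<1/2$. More generally, if weight $W\in[1,1/q]$ is tolerated, the
optimal coefficient as $\delta\to0$ is exactly $(1/W-q)/2$
(Theorem~\ref{thm:opt}).

The main protocol is not offered as a practical one. Its number of
rounds is finite, but our proof gives no bound on it. We therefore add
a protocol with three messages and two qutrits
(Theorem~\ref{thm:three}). It also has weight $1$, it never raises a
false alarm, and it detects small gains more often than the protocol
of~\cite{AJL} does. As in that protocol, a respondent can still
withhold an answer that she dislikes. We show in
Section~\ref{sec:ext} that a protocol without false alarms cannot make
this useless to her unless it gives up privacy altogether.

\PAR{Outline.}
Sections~\ref{sec:rrt} and~\ref{sec:rel} recall randomized response
and earlier work. Section~\ref{sec:tools} collects our tools, and
Section~\ref{sec:def} defines security. The protocols and the matching
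lower bound are in Section~\ref{sec:main}, and extensions are in
Section~\ref{sec:ext}. Appendix~\ref{app:game} proves the existence of
the point game behind the main protocol. Appendix~\ref{app:proofs}
contains the remaining security proofs.

\section{Review of Randomized Response}\label{sec:rrt}

The respondent $\RR$ has a \emph{type} $t\in\{0,1\}$. The interviewer
$\II$ should receive an \emph{answer} $r\in\{0,1\}$ with a public
probability $\Phi(r|t)$. Throughout, we write
\[
a=\Phi(0|1),\qquad b=\Phi(0|0),\qquad\text{and assume }0<a<b<1 .
\]

\PAR{RRT-W.}
In Warner's method, $a=1-p$ and $b=p$. One answer reveals a uniformly
random type with probability $p$.

\PAR{RRT-IQ.}
In the innocuous question method~\cite{GASH}, $\RR$ reports her type
with probability $p$. Otherwise she reports an unrelated bit that
equals $1$ with a known probability $\pi\in(0,1)$. Here
$a=(1-p)(1-\pi)$ and $b=p+a$.

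\section{Related Cryptographic Work}\label{sec:rel}

Cheu, Smith and Ullman~\cite{CSU} showed that vulnerability to
manipulation is inherent in noninteractive locally private protocols.
The verifiable mechanisms that followed~\cite{AJL}, such
as~\cite{KCY,BC}, restrain cheaters by computational means. On the
quantum side, Vaccaro, Spring and Chefles~\cite{VSC} hide individual
answers in a joint tally. Alabi and Khabiboulline~\cite{AK} obtain a
quantum advantage for two-party differential privacy against parties
who send the prescribed messages. Our cheaters are unrestricted, and
each interview involves a single respondent.

Cheat-sensitive security goes back to~\cite{ATVY,HK}. Our
three-message protocol borrows its pattern, in which one party
measures half of an entangled pair and a test follows, from the coin
flipping protocol of Spekkens and Rudolph~\cite{SR}.
Mochon~\cite{Mochon04} proved that strong coin flipping cannot have
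linear cheat detection against both parties. There is no conflict with
our result, where linear detection applies only to the interviewer.

The closest work in technique is Mochon's construction of weak coin
flipping with arbitrarily small bias~\cite{Mochon07}, which uses
Kitaev's point games and was simplified in~\cite{ACGKM}. Its round
complexity is now known~\cite{Miller,QG}, and variants with penalties
for cheating are studied in~\cite{AMMS}. From Kitaev and Mochon we
take point games, their duality with operator monotone functions, the
use of a catalyst, and the translation of a game into a protocol.

Weak coin flipping has no private input and restrains each party on
one outcome. We have to restrain the respondent on both outcomes while
hiding her input. For this we use games with three coordinates, and we
turn one of Kitaev's dual certificates into an \emph{honest strategy}
for the respondent. We also replace Mochon's explicit ladders by an
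existence argument from complex analysis. (Miller~\cite{Miller} used
complex analysis on point games to prove a lower bound.) Mochon's
theorem itself is not needed.

\section{Building Blocks}\label{sec:tools}

\PAR{Operator Monotone Functions.}
A real function $f$ on $(0,\infty)$ is \emph{operator monotone} if
$0<X'\le X$ implies $f(X')\le f(X)$ for Hermitian matrices of every
size. We use the theorems of L\"owner and Nevanlinna in the following
forms; see~\cite{Simon}.

\begin{fact}\label{f:loewner}
A positive operator monotone function has the form
$f(z)=\alpha+\beta z+\int_{(0,\infty)}\frac{z}{z+\lambda}\,d\mu(\lambda)$
with $\alpha,\beta\ge0$ and a positive measure $\mu$. Hence it extends
holomorphically and without zeros to $\mathbb C\setminus(-\infty,0]$,
and $0\le\arg f(z)\le\arg z$ when $\im z>0$.
\end{fact}

\begin{fact}\label{f:nev}
Let $h$ be holomorphic on $\mathbb C\setminus[0,1]$ and real on
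$\mathbb R\setminus[0,1]$. Suppose that $\im h(s)\le0$ for $\im s>0$,
and that $sh(s)\to m$ as $s\to\infty$. Then
$h(s)=\int d\mu(\lambda)/(s-\lambda)$ for a positive measure $\mu$ on
$[0,1]$ of total mass $m$.
\end{fact}

\PAR{Quantum Strategies.}
For impossibility results we use the representation of Gutoski and
Watrous~\cite{GW}.

\begin{fact}\label{f:gw}
Fix the message registers of a protocol. A strategy with outputs $o$
is represented by positive semidefinite operators $(Q_o)$, and
$\sum_oQ_o$ represents the same strategy with its output ignored.
\begin{enumerate}
\item[(i)] When $(Q_o)$ meets $(R_{o'})$, the outputs are $(o,o')$
  with probability $\Tr(Q_oR_{o'})$.
\item[(ii)] If $Q$ represents a strategy, every decomposition
  $Q=\sum_oQ_o$ into positive semidefinite terms represents a strategy
  with outputs. It can be realized by running a purification of $Q$
  and measuring the final memory.
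\item[(iii)] The largest probability with which the other party can
  force output $o$ is the least $c$ such that $Q_o\le cQ'$ for some
  strategy $Q'$.
\end{enumerate}
\end{fact}

\PAR{Point Games in Three Dimensions.}
A \emph{point} is a triple $u=(x_0,x_1,y)\in(0,\infty)^3$. A
\emph{configuration} $\nu$ is a nonnegative function on points with
finite support. We write $[u]$ for the indicator function of $u$, and
$e=[(1,1,1)]$. Let $\mathcal H_\nu$ have an orthonormal basis $\ket u$
indexed by the support of $\nu$, and put
$\ket\nu=\sum_u\sqrt{\nu(u)}\ket u$. For a function $f$ on points,
$D_f$ is the diagonal operator with $D_f\ket u=f(u)\ket u$.

A pair $(\nu,\nu')$ is a \emph{move} along the coordinate
$j\in\{x_0,x_1,y\}$ if some linear map
$T:\mathcal H_\nu\to\mathcal H_{\nu'}$ satisfies
\begin{enumerate}
\item[(M1)] $\bra vT\ket u=0$ unless $u$ and $v$ agree in both
  coordinates other than $j$;
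\item[(M2)] $T\ket\nu=\ket{\nu'}$;
\item[(M3)] $T^\dagger T\le1$ and $T^\dagger D_jT\le D_j$.
\end{enumerate}
We write $\nu\Rightarrow\nu'$ if finitely many moves lead from $\nu$
to $\nu'$. Our games run forward in protocol time, opposite to the
convention of~\cite{Mochon07}, and a move may lose mass. The following
lemma is the core of the paper. It is proved in
Appendix~\ref{app:game}.

\begin{lemma}\label{lem:game}
Let $0<a<b<1$, $\eta>0$ and $C>(1+\eta)^2$. Put
\[
u_0=\Big(\frac1b+\eta,\ \eta,\ \frac ba\Big),\qquad
u_1=\Big(\eta,\ \frac1{1-a}+\eta,\ \frac{1-b}{1-a}\Big),
\]
and $\tau=a[u_0]+(1-a)[u_1]$. Then $Ce\Rightarrow\tau$.
\end{lemma}

\section{Security Definitions}\label{sec:def}

The parties start with no shared state and exchange finitely many
finite-dimensional quantum messages over a noiseless channel. At the
end $\II$ outputs $0$, $1$ or $\bot$, and $\RR$ accepts or rejects.
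Either party may abort by sending a halting signal in place of a
message. After an abort, an honest $\II$ who has not finished outputs
$\bot$, and an honest $\RR$ rejects. Cheaters, written $\RR^*$ and
$\II^*$, are unbounded. We say that $\II^*$ is \emph{caught} if $\RR$
rejects. His view includes her verdict. All definitions concern a
single interview.

\PAR{Completeness:}
A protocol is \emph{$\delta$-complete} if, for all $r$ and $t$, the
probability that an honest $\II$ outputs $r$ and an honest $\RR$ of
type $t$ accepts is at least $(1-\delta)\Phi(r|t)$.

\PAR{Correctness:}
An RRT-W protocol has \emph{weight} $W$ if no $\RR^*$ makes $\II$
output $0$, or output $1$, with probability more than $(1+Wq)/2$. The
probability is not conditioned on $r\neq\bot$, so a withheld answer
counts for neither side. This is the quantity bounded
in~\cite[Theorem~4]{AJL}.

\PAR{Privacy of Respondent:}
Let $\rho_t$ be the unnormalized final state of $\II^*$ in the runs
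accepted by a respondent of type $t$. A protocol is \emph{private on
acceptance} if for every $\II^*$ there are operators
$\sigma_0,\sigma_1\ge0$, independent of $t$, such that
\begin{equation}\label{eq:priv}
\rho_t=\Phi(0|t)\,\sigma_0+\Phi(1|t)\,\sigma_1 .
\end{equation}
For RRT-W this implies $\rho_t\le\frac p{1-p}\rho_{1-t}$. So no
observation made in an accepted run changes the odds on $t$ by more
than Warner's factor.

Now let $t$ be uniform, let $g$ be the probability that $\II^*$
guesses it, and let $\eps$ be the probability that he is caught. An
RRT-W protocol has \emph{leak rate} $\Lambda\ge0$ if
$g\le p+\Lambda\eps$ for every $\II^*$. If \eqref{eq:priv} holds and
he guesses with the measurement $(M_0,M_1)$, then
\begin{equation}\label{eq:acc}
\Pr[\text{correct guess, not caught}]
=\tfrac12\sum_t\Tr(M_t\rho_t)
\le\tfrac p2\Tr(\sigma_0+\sigma_1)=p(1-\eps).
\end{equation}
Hence privacy on acceptance gives $g\le p(1-\eps)+\eps$, which is leak
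rate $1-p$.

\section{Quantum Cryptographic RRT}\label{sec:main}

\PAR{RRT from a Point Game.}
In Protocol~\ref{prot:main}, both parties hold a copy of a point and
update it coherently, following the game of Lemma~\ref{lem:game}. The
coordinate $x_r$ will bound the respondent's ability to force the
answer $r$. The coordinate $y$ will be the likelihood ratio between
the two types. Accordingly, define functions on points by $y_0=y$ and
$y_1=1$. The \emph{scores} of $\II$ are the functions $1,x_0,x_1$, and
those of $\RR$ are $y_0,y_1$.

In a move along $x_0$ or $x_1$ we call $\II$ \emph{active} and $\RR$
\emph{passive}. In a move along $y$ the roles are exchanged. Let
$\ell(u)$ be the line through $u$ in the direction of the current
move. The scores of the passive party are constant on such lines, so
$D_f$ is also defined on a register that holds a line. The operator
$D_f$ always acts on the private register of the owner of $f$, and as
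the identity on the message $M$. To \emph{apply} a contraction $L$
means to measure with the operators $L$ and $(1-L^\dagger L)^{1/2}$,
and to abort on the second outcome.

\begin{protocol}
\textsc{Precomputation step:}
\begin{enumerate}
\item Put $C=1/(1-\delta)$ and choose $\eta>0$ with $(1+\eta)^2<C$.
  Fix a public sequence of moves $Ce=\nu_0,\nu_1,\dots,\nu_n=\tau$ as
  in Lemma~\ref{lem:game}.
\item Each party prepares a private register in the state
  $\ket{(1,1,1)}$.
\end{enumerate}
\textsc{Interactive step,} for $k=1,\dots,n$, with $T$ the map of the
move $(\nu_{k-1},\nu_k)$:
\begin{enumerate}
\item The passive party applies $\ket u\mapsto\ket{\ell(u)}\ket u_M$
  and sends $M$.
\item The active party applies the map that takes $\ket u\ket u_M$ to
  $\sum_v\bra vT\ket u\,\ket v\ket v_M$ and all other basis states to
  $0$, and returns $M$.
\item The passive party applies the map that takes
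  $\ket{\ell(v)}\ket v_M$ to $\ket v$ and all other basis states to
  $0$.
\end{enumerate}
A respondent of type $t$ replaces each of her maps $L$ by
$D_{y_t}^{1/2}LD_{y_t}^{-1/2}$.

\smallskip
\textsc{Output step:} If there was no abort, $\RR$ accepts, and $\II$
measures his register and outputs $r$ on finding $u_r$.
\caption{A quantum RRT protocol with optimal cheat detection}
\label{prot:main}
\end{protocol}

\begin{theorem}\label{thm:main}
Let $0<a<b<1$ and $0<\delta<1$. Protocol~\ref{prot:main} is
$\delta$-complete and private on acceptance, and no $\RR^*$ makes
$\II$ output $r$ with probability more than $\Phi(r|r)$. In
particular, for RRT-W with any $p\in(1/2,1)$ it has weight $1$ and
leak rate $1-p$.
\end{theorem}

\begin{proof}
We first check that each map $L$ in steps 1--3, before the replacement
made by $\RR$, satisfies
\begin{equation}\label{eq:score}
L^\dagger D_fL\le D_f\qquad\text{for every score $f$ of the party applying it.}
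\end{equation}
If $f>0$ and $V$ is an isometry with $D_fV=VD_f$, then
$V^\dagger D_fV=D_f$ and $VD_fV^\dagger\le D_f$. The map in step~1 is
such an isometry, and the map in step~3 is the adjoint of one. The map
in step~2 is $E'TE^\dagger$, where $E$ and $E'$ are the isometries
$\ket u\mapsto\ket u\ket u_M$ on the two supports. It remains to see
that $T^\dagger D_fT\le D_f$. For $f=1$ and for the moving coordinate
this is (M3). For another coordinate, (M1) gives
$D_f^{1/2}T=TD_f^{1/2}$, and we use $T^\dagger T\le1$. This proves
\eqref{eq:score}. In particular, the maps of $\II$ and the replaced
maps of $\RR$ are contractions, so the protocol is well defined.

The operators $D_{y_t}^{\pm1/2}$ act only on the private register of
$\RR$. They commute with everything the interviewer does, whether or
not he is honest, and so they cancel between her consecutive steps.
Also $y_t(1,1,1)=1$. Therefore, against any purified interviewer, the
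unnormalized final state of the runs without abort is
\begin{equation}\label{eq:tele}
D_{y_t}^{1/2}\ket\chi ,
\end{equation}
where $\ket\chi$ is produced by the unreplaced maps and does not
depend on $t$. Finally, the definition of $\tau$ gives
\begin{equation}\label{eq:end}
\tau(u_r)\,y_t(u_r)=\Phi(r|t),\qquad x_r(u_r)>1/\Phi(r|r).
\end{equation}

\emph{Completeness.} Put
$\ket{\Psi_k}=\sum_u\sqrt{\nu_k(u)}\ket u\ket u$. By (M1) and (M2),
the unreplaced maps of round $k$ take $\ket{\Psi_{k-1}}$ to
$\ket{\Psi_k}$. The initial state is $C^{-1/2}\ket{\Psi_0}$. By
\eqref{eq:tele} and \eqref{eq:end}, the honest final state is
$\sum_r\sqrt{(1-\delta)\Phi(r|t)}\,\ket{u_r}\ket{u_r}$.

\emph{Correctness.} Let $\rho$ be the unnormalized state of the
private register of $\II$ in the runs that have not been aborted so
far. The quantity $\Tr(D_{x_r}\rho)$ starts at $1$. The actions of
$\RR^*$ cannot increase it, since she has no access to that register.
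By \eqref{eq:score}, the actions of $\II$ cannot increase it either.
At the end it is at least $x_r(u_r)\Pr[\II\text{ outputs }r]$. Now
apply \eqref{eq:end}.

\emph{Privacy.} Write $\ket\chi=\sum_r\ket{u_r}\ket{\chi_r}$, where
the first register belongs to $\RR$. Tracing it out of \eqref{eq:tele}
gives $\rho_t=\sum_ry_t(u_r)\ket{\chi_r}\bra{\chi_r}$. By
\eqref{eq:end}, this is \eqref{eq:priv} with
$\sigma_r=\ket{\chi_r}\bra{\chi_r}/\tau(u_r)$. The leak rate follows
from \eqref{eq:acc}. \qed
\end{proof}

\PAR{Optimality.}
A poll that tolerates heavier votes can leak less. The next theorem
finds the exact exchange rate. Its second part adapts the proof of
Kitaev's coin flipping bound given in~\cite{GW}.

\begin{theorem}\label{thm:opt}
Let $p\in(1/2,1)$, $1\le W\le1/q$ and $0<\delta<1$.
\begin{enumerate}
\item[(a)] There is a $\delta$-complete RRT-W protocol that is private
  on acceptance and has weight $W$ and leak rate $(1/W-q)/2$.
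\item[(b)] Every $\delta$-complete RRT-W protocol with weight $W$ and
  leak rate $\Lambda$ satisfies
  \[
  \Lambda\ge\frac{q(1-Wq)-4\delta}{2(Wq+\delta)} .
  \]
\end{enumerate}
As $\delta\to0$, the bound in (b) tends to $(1/W-q)/2$, which is $1-p$
for $W=1$.
\end{theorem}

\begin{proof}
Put $p'=(1+Wq)/2$.

(a) The respondent privately draws a bit $t'$ that equals $t$ with
probability $(1+1/W)/2$. She runs Protocol~\ref{prot:main} on $t'$
with $p'$ in place of $p$. (If $p'=1$, she just sends $t'$ and
accepts.) The two randomizations compose to RRT-W with parameter $p$.
Completeness, the weight and \eqref{eq:priv} therefore follow from
Theorem~\ref{thm:main}. A rejected run depends on $t$ only through
$t'$. Together with \eqref{eq:acc}, this gives
\[
g\le p(1-\eps)+\tfrac12(1+1/W)\eps=p+\tfrac12(1/W-q)\eps .
\]

(b) Let $Q_1$ represent the output $1$ of the honest interviewer. By
Fact~\ref{f:gw}(iii), $Q_1\le p'Q'$ for some strategy $Q'$. Let
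$\II^*$ use the decomposition of $Q'$ into $Q_1/p'$ and $Q'-Q_1/p'$.
He guesses $1$ on the first outcome and $0$ on the second.

An honest run gives output $1$ with probability at least $(1-\delta)p$
if $t=1$, and at most $1-(1-\delta)p$ if $t=0$. Hence
$g\ge\frac12+\frac{q-2\delta}{1+Wq}$. For uniform $t$, an honest run
gives output $1$ and acceptance with probability at least
$(1-\delta)/2$. Hence $1-\eps\ge\frac{1-\delta}{1+Wq}$. Thus
\[
g-p\ge\frac{q(1-Wq)-4\delta}{2(1+Wq)}
\qquad\text{and}\qquad
\eps\le\frac{Wq+\delta}{1+Wq},
\]
and $g-p\le\Lambda\eps$ gives the claim. \qed
\end{proof}

\PAR{RRT in Three Messages.}
Protocol~\ref{prot:three} is based on a three-valued coin. The values
$0$ and $1$ dictate the answer, and the value $*$ lets the respondent
give her type. The coin is kept in superposition, so that she can
check afterwards that the interviewer did not find out which case
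occurred.

\begin{protocol}
\textsc{Precomputation step:} $\II$ prepares two qutrits in the state
\[
\sqrt{1-p}\,\ket{00}+\sqrt{1-p}\,\ket{11}+\sqrt q\,\ket{{*}{*}} .
\]
\textsc{Interactive step:}
\begin{enumerate}
\item $\II$ sends the first qutrit to $\RR$.
\item $\RR$ measures whether it is $\ket{1-t}$ or orthogonal to
  $\ket{1-t}$. She sends $r=1-t$ in the first case and $r=t$ in the
  second.
\item $\II$ measures whether his qutrit is $\ket{1-r}$ or orthogonal
  to $\ket{1-r}$. In the first case he aborts. In the second he
  outputs $r$ and sends the qutrit to $\RR$.
\item $\RR$ accepts if the pair passes the projection onto $\ket{rr}$
  (when $r\neq t$), or onto
  $(\sqrt{1-p}\ket{tt}+\sqrt q\ket{{*}{*}})/\sqrt p$ (when $r=t$).
\end{enumerate}
\caption{A three-message quantum RRT-W protocol}
\label{prot:three}
\end{protocol}

\begin{theorem}\label{thm:three}
Protocol~\ref{prot:three} is $0$-complete and has weight $1$. If
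$\II^*$ can guess $t$ with probability $p+\gamma$, $\gamma>0$, without
using the verdict of $\RR$, then he is caught with probability
\[
\eps\ \ge\ \frac1p\Big(\sqrt{(1-p)(q+2\gamma)}-\sqrt{q(1-p-\gamma)}\Big)^2\ \ge\ \frac{2\gamma^2}p .
\]
If he also uses the verdict, then $g\le p+\sqrt{p\eps/2}+\eps$.
\end{theorem}

The proof is in Appendix~\ref{app:proofs}. As $\gamma\to0$, the first
lower bound is asymptotic to $\gamma^2/(4pq(1-p))$.

\PAR{Comparison with the Earlier Protocol.}
In the quantum protocol of~\cite{AJL}, $\II$ sends two qubits of the
form $\sqrt p\ket u+\sqrt{1-p}\ket{1-u}$, each with its own random bit
$u$. The respondent tests one of them. She flips the other if $t=1$
and returns it to be measured. Let $\II^*$ prepare both qubits with
$p'=p+\gamma$ in place of $p$, and otherwise behave honestly. He fails
the test with probability
\[
\eps=\Big(\sqrt{p'(1-p)}-\sqrt{p(1-p')}\Big)^2\sim\frac{\gamma^2}{4p(1-p)} ,
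\]
and he guesses $t$ with probability at least
$p'(1-\eps)=p+\gamma-O(\gamma^2)$. So that protocol has no finite leak
rate, contrary to~\cite[Theorem~3]{AJL}. (The proof of Lemma~1 there
needs a diagonal entry $a'$ to be at most $p$, and here $a'=p'$.) For
small gains, the detection probability guaranteed by
Theorem~\ref{thm:three} is larger than this one by a factor tending to
$1/q$.

\section{Other RRTs and Extensions}\label{sec:ext}

\PAR{Protocol for RRT-IQ.}
Theorem~\ref{thm:main} holds for all $0<a<b<1$. It therefore covers
RRT-IQ with any innocuous question, and the probabilities need not be
rational.

\PAR{Selective Halting.}
The strongly secure classical protocols of~\cite{AJL} also keep the
respondent from profiting by an abort. The following result, in the
spirit of Lo's attack~\cite{Lo}, shows what this would cost without
computational assumptions. It is proved in Appendix~\ref{app:proofs}.

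\begin{proposition}\label{prop:halt}
Suppose that a $0$-complete RRT-W protocol satisfies
\[
\Pr[\II\text{ outputs }r]\le p\cdot\Pr[\II\text{ does not output }\bot]
\]
for every $\RR^*$ and both $r$. Then some $\II^*$ learns $t$ with
certainty and is never caught.
\end{proposition}

\PAR{Open Problems.}
We do not know how many rounds Theorem~\ref{thm:main} requires as a
function of $\delta$. Nor do we know whether it extends to questions
with more than two answers, with the respondent's distribution
dominated by a mixture of honest ones.

\appendix

\section{Existence of the Point Game}\label{app:game}

\subsection{Reduction to an Inequality}

Call a function of several positive variables \emph{separately
operator monotone} if it is operator monotone in each variable when
the others are fixed. We derive Lemma~\ref{lem:game} from the
following inequality, which is proved in Section~\ref{app:ineq}.

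\begin{lemma}\label{lem:ineq}
If $F:(0,\infty)^3\to[0,\infty)$ is separately operator monotone, then
\[
aF(u_0)+(1-a)F(u_1)\le F(1+\eta,1+\eta,1).
\]
\end{lemma}

\begin{proof}[of Lemma~\ref{lem:game}]
\emph{Elementary moves.} The pair $(\nu,0)$ is a move, and so is every
positive multiple of a move. If $(\nu,\nu')$ is a move with map $T$
and $\beta$ is a configuration, then $(\nu+\beta,\nu'+\beta)$ is a
move. To see this, define an isometry
$S:\mathcal H_{\nu+\beta}\to\mathcal H_\nu\oplus\mathcal H_\beta$ by
\[
S\ket u=\frac{\sqrt{\nu(u)}\ket u\oplus\sqrt{\beta(u)}\ket u}{\sqrt{\nu(u)+\beta(u)}},
\]
and define $S'$ likewise from $\nu'$. Both intertwine the operators
$D_f$, and $S\ket{\nu+\beta}=\ket\nu\oplus\ket\beta$. It follows that
$S'^\dagger(T\oplus1)S$ satisfies (M1)--(M3).

If $u$ and $v$ differ only in coordinate $j$ and
$c\ge\max(1,j(v)/j(u))$, then $(c[u],[v])$ is a move with
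$T=c^{-1/2}$. Put $m(u)=\prod_j\max(1,j(u))$ and
$m(\beta)=\sum_u\beta(u)m(u)$. Changing one coordinate at a time, we
get
\begin{equation}\label{eq:unit}
m(\beta)\,e\Rightarrow\beta\qquad\text{for every configuration }\beta .
\end{equation}

\emph{Separation.} In the real vector space of finitely supported
functions on points, let $\mathcal K$ be the set of finite sums of
differences $\nu-\nu'$, where $(\nu,\nu')$ is a move. It is a convex
cone that contains all configurations. Define
\[
N(\varphi)=\inf\{c\in\mathbb R: ce-\varphi\in\mathcal K\}.
\]
By \eqref{eq:unit}, applied to the positive part of $\varphi$, we have
$N(\varphi)<\infty$. A move never increases the total mass, so
$N(\varphi)\ge\sum_u\varphi(u)$. Thus $N$ is a finite sublinear
functional. The Hahn--Banach theorem gives a linear functional
$\mathcal L\le N$ with $\mathcal L(\tau)=N(\tau)$. For
$\varphi\in\mathcal K$ we have $N(-\varphi)\le0$, and so
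$\mathcal L(\varphi)\ge0$. In particular $F(u)=\mathcal L([u])$ is
nonnegative.

We claim that $F$ is separately operator monotone. Fix a line parallel
to an axis $j$, identify it with $(0,\infty)$, and let $f$ be the
restriction of $F$ to it. Take matrices $0<X'\le X$ and a vector
$\psi$. With $\Pi_x$ the spectral projections of $X$, put
$\nu(x)=\|\Pi_x\psi\|^2$. Define an isometry $V$ on $\mathcal H_\nu$
by $V\ket x=\Pi_x\psi/\|\Pi_x\psi\|$. Define $\nu'$ and $V'$ in the
same way from $X'$. Then $T=V'^\dagger V$ is a contraction,
$T\ket\nu=V'^\dagger\psi=\ket{\nu'}$, and
\[
T^\dagger D_jT=V^\dagger(V'D_jV'^\dagger)V\le V^\dagger X'V\le V^\dagger XV=D_j .
\]
So $(\nu,\nu')$ is a move, and
$\psi^\dagger(f(X)-f(X'))\psi=\mathcal L(\nu-\nu')\ge0$. This proves
the claim. By Lemma~\ref{lem:ineq} and \eqref{eq:unit},
\[
N(\tau)=\mathcal L(\tau)\le F(1+\eta,1+\eta,1)
\le N\big([(1+\eta,1+\eta,1)]\big)\le(1+\eta)^2<C .
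\]

\emph{Ordering the moves.} We have found $c\in[1,C)$ and finitely many
moves $(\beta_i,\beta_i')$ with $ce-\tau=\sum_i(\beta_i-\beta_i')$.
Following~\cite{Mochon07}, we use $\kappa=\sum_i\beta_i$ as a
catalyst. Making the moves one after another gives
\[
ce+\kappa\Rightarrow ce+\sum_i\beta_i'=\tau+\kappa .
\]
Scaling this by $1/n$ and repeating it $n$ times gives
$ce+\kappa/n\Rightarrow\tau+\kappa/n$. Choose $n$ with
$m(\kappa)/n\le C-c$. Then, by \eqref{eq:unit},
\[
Ce\Rightarrow ce+\kappa/n\Rightarrow\tau+\kappa/n\Rightarrow\tau ,
\]
as required. \qed
\end{proof}

\subsection{Proof of the Inequality}\label{app:ineq}

The first step is to continue $F$ analytically in all variables at
once. The existence of the continuation is an instance of the flat
tube theorem of Malgrange and Zerner (see~\cite{Epstein}). We include
a proof, because we also need a bound on the argument of $F$. Write
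$\omega^\pm=\max(\pm\omega,0)$.

\begin{lemma}\label{lem:tube}
Let $F:(0,\infty)^d\to(0,\infty)$ be separately operator monotone.
Then $G(\xi)=\log F(\exp\xi_1,\dots,\exp\xi_d)$ extends
holomorphically to the tube
$\{\xi+i\omega:\xi,\omega\in\mathbb R^d,\ \|\omega\|_1<\pi\}$, and
there
\[
-\sum_j\omega_j^-\le\im G(\xi+i\omega)\le\sum_j\omega_j^+ .
\]
\end{lemma}

\begin{proof}
By Fact~\ref{f:loewner}, when the other variables are real, $G$
extends in the $j$th variable to the strip $|\omega_j|<\pi$, with
$\im G$ between $0$ and $\omega_j$. Fix $0<c<\pi$. A holomorphic
function on that strip with imaginary part bounded by $\pi$ has
derivative bounded on $|\omega_j|\le c$ by a constant $K$ that depends
only on $c$. So $G$ is Lipschitz on $\mathbb R^d$, and
$|G-G(0)|\le K(\|\xi\|_1+c)$ on each of the narrower strips.

Put $H(\xi)=(G(\xi)-G(0))\exp(-\sum_j\xi_j^2)$ and
$\widehat H(k)=\int H(\xi)\exp(-ik\cdot\xi)\,d\xi$. Shifting the $j$th
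contour to $\omega_j=-c\operatorname{sign}(k_j)$ gives
$|\widehat H(k)|\le K'\exp(-c|k_j|)$, where $K'$ depends only on $c$
and $d$. As this holds for each $j$,
\[
|\widehat H(k)|\le K'\exp(-c\|k\|_\infty).
\]
Since $|k\cdot\omega|\le\|k\|_\infty\|\omega\|_1$, the Fourier
inversion integral extends $H$, and hence $G$, holomorphically to
$\|\omega\|_1<c$. Letting $c\to\pi$ gives the extension to the whole
tube. By the identity theorem it agrees with the one-variable
extensions.

For $c'<\pi$, the same integral bounds $|G(i\omega)-G(0)|$ on
$\|\omega\|_1\le c'$ by a constant that depends only on $c'$ and $d$.
Every real translate of $G$ satisfies the same hypotheses. Hence
$\im G$ is bounded on the tube $\|\omega\|_1\le c'$, and
$M(\omega)=\sup_\xi\im G(\xi+i\omega)$ is finite. The function $M$ is
convex, by Hadamard's three-lines theorem applied to the bounded
functions
\[
\lambda\mapsto\exp\big(-iG(\xi+i\omega+\lambda(\omega'-\omega))\big),
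\qquad0\le\im\lambda\le1 .
\]
Let $\mathbf e_j$ be the $j$th unit vector. The one-variable bounds
say that $M(c\mathbf e_j)\le c$ and $M(-c\mathbf e_j)\le0$ for
$0<c<\pi$. A vector $\omega$ with $\|\omega\|_1=c$ is the convex
combination of the vectors $c\operatorname{sign}(\omega_j)\mathbf e_j$
with coefficients $|\omega_j|/c$. Therefore
$M(\omega)\le\sum_j\omega_j^+$. The lower bound follows from
$G(\bar\zeta)=\overline{G(\zeta)}$. \qed
\end{proof}

The second step is to restrict $F$ to a complex curve through the
three points of Lemma~\ref{lem:ineq}. The curve is chosen so that the
absolute values of the arguments of its coordinates add up to the
angle under which the segment $[0,1]$ is seen.

\begin{proof}[of Lemma~\ref{lem:ineq}]
Lemma~\ref{lem:tube}, applied to $1+F$, shows that $F$ is continuous.
The function
\[
\widetilde F(x_0,x_1,y)=1+F(x_0+\eta,x_1+\eta,y)
\]
is positive and separately operator monotone. Let $G$ be its extension
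from Lemma~\ref{lem:tube}. With principal logarithms, the curve
\[
\zeta(s)=\Big(\log\frac{s-1}{s-b},\ \log\frac s{s-a},\ \log\frac{s-b}{s-a}\Big)
\]
is holomorphic on $\mathbb C\setminus[0,1]$, is real for real $s$, and
tends to $0$ as $s\to\infty$.

Let $\im s>0$ and put $\theta_c=\arg(s-c)$. Then
$0<\theta_0<\theta_a<\theta_b<\theta_1<\pi$ and
\[
\im\zeta(s)=(\theta_1-\theta_b,\ \theta_0-\theta_a,\ \theta_b-\theta_a).
\]
Thus $\|\im\zeta(s)\|_1=\theta_1-\theta_0<\pi$. By symmetry, the whole
curve lies in the tube, and we may define
\[
h(s)=\frac{s-a}{s(s-1)}\,\exp G(\zeta(s)),\qquad s\in\mathbb C\setminus[0,1].
\]
For $\im s>0$, Lemma~\ref{lem:tube} gives
$\theta_0-\theta_a\le\im G(\zeta(s))\le\theta_1-\theta_a$. So $h(s)$
has the argument
\[
\theta_a-\theta_0-\theta_1+\im G(\zeta(s))\in[-\theta_1,-\theta_0]\subset(-\pi,0).
\]
Moreover, $h$ is real on $\mathbb R\setminus[0,1]$, and
$sh(s)\to1+F(1+\eta,1+\eta,1)$ as $s\to\infty$. By Fact~\ref{f:nev},
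$h(s)=\int d\mu(\lambda)/(s-\lambda)$ for a positive measure $\mu$ on
$[0,1]$ of that total mass. Dominated convergence and the continuity
of $F$ give
\begin{align*}
\mu(\{0\})&=\lim_{s\uparrow0}\,s\,h(s)=a\,(1+F(u_0)),\\
\mu(\{1\})&=\lim_{s\downarrow1}\,(s-1)\,h(s)=(1-a)(1+F(u_1)).
\end{align*}
The sum of these two atoms is at most the total mass. Subtracting $1$
from both sides proves the lemma. \qed
\end{proof}

\section{Remaining Security Proofs}\label{app:proofs}

\PAR{Security of the Three-Message Protocol.}

\begin{proof}[of Theorem~\ref{thm:three}]
In an honest run, $r=t$ with probability $(1-p)+q=p$. The measurement
of step~2 leaves exactly the state tested in step~4, and step~3 does
not disturb it. So the protocol is $0$-complete.

Whatever $\RR^*$ does, the qutrit of $\II$ has the reduced state
$\operatorname{diag}(1-p,1-p,q)$ before step~3. He outputs $r$ only if
he finds it orthogonal to $\ket{1-r}$. This has probability at most
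$p$, so the weight is $1$.

Now let $\II^*$ be purified, with initial state
$\sum_{c\in\{0,1,*\}}\ket c\ket{\phi_c}$, and put $n_c=\|\phi_c\|^2$.
After step~2, his states for $t=1$ and $t=0$ differ by
\[
(\ket1\bra1-\ket0\bra0)\otimes\ket{\phi_*}\bra{\phi_*},
\]
where the first register holds $r$. This operator has trace norm
$2n_*$. By Helstrom's bound, his best guess without the verdict is
correct with probability at most $(1+n_*)/2$. So $n_*\ge q+2\gamma$
and $(n_0+n_1)/2\le1-p-\gamma$.

For type $t$, the branch $r=t$ is $\ket t\ket{\phi_t}+\ket*\ket{\phi_*}$.
After any isometry of $\II^*$, the component of this branch that
passes step~4 has norm at most
$(\sqrt{(1-p)n_t}+\sqrt{qn_*})/\sqrt p$. Hence $\RR$ rejects with
probability at least
\[
n_t+n_*-\frac1p\Big(\sqrt{(1-p)n_t}+\sqrt{qn_*}\Big)^2
=\frac1p\Big(\sqrt{(1-p)n_*}-\sqrt{qn_t}\Big)^2 .
\]
Put $A=\sqrt{(1-p)(q+2\gamma)}$ and $B=\sqrt{q(1-p-\gamma)}$, so that
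$A^2-B^2=\gamma>0$. Average the last bound over $t$, using convexity
of the square and concavity of the square root. This gives
$\eps\ge(A-B)^2/p$. By the Cauchy--Schwarz inequality,
\[
(A+B)^2\le\big((1-p)+q/2\big)\big((q+2\gamma)+2(1-p-\gamma)\big)=1/2 ,
\]
and so $(A-B)^2=\gamma^2/(A+B)^2\ge2\gamma^2$.

Finally, an interviewer who uses the verdict could instead always
guess as if $\RR$ had accepted. This lowers his success probability by
at most $\eps$, which proves the last claim. \qed
\end{proof}

\PAR{Impossibility of Neutralizing Aborts.}

\begin{proof}[of Proposition~\ref{prop:halt}]
Purify the honest interviewer and cut the protocol just after the last
message of $\RR$. His output is the result of a measurement on his
memory at that moment. Let $(Q_0,Q_1,Q_\bot)$ represent him in the
shortened protocol.

The respondent who always sends maximally mixed states is represented
by a positive multiple of the identity. By Fact~\ref{f:gw}(ii), for
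every $X\ge0$ some multiple $cX$ with $c>0$ is therefore one of the
two outcomes of a respondent's strategy. She can make the final
measurement before sending her last message, and abort on the other
outcome. Then $\II$ outputs $r$ with probability $c\Tr(Q_rX)$. Since
$X$ is arbitrary, the hypothesis yields $(1-p)Q_{1-r}\le pQ_r$ for
both $r$.

The operators $Q'_r=(pQ_r-(1-p)Q_{1-r})/q$ are thus positive
semidefinite, and $Q'_0+Q'_1=Q_0+Q_1$. By Fact~\ref{f:gw}(ii),
$(Q'_0,Q'_1,Q_\bot)$ is realized by another measurement on the same
memory. Against an honest respondent of type $t$, it returns $t$ with
probability $(p^2-(1-p)^2)/q=1$. The states of the memory for the two
types therefore have orthogonal supports. The interviewer can tell
them apart by a projective measurement that does not disturb the joint
state. He then completes the protocol honestly, and $\RR$ accepts with
certainty. \qed
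\end{proof}

\end{document}
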